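# Matrix integrals and the moduli space of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every cyclic operad has a theory of formal integrals, on which nonlinear changes of variables act. In the limit of many variables, the derived invariants of this action are shown to be freely generated by the cohomology of the derived modular envelope of the operad. For matrix integrals this is the cohomology of the moduli spaces of Riemann surfaces. Its degree zero part is the 't Hooft expansion, which is shown to be a complete invariant. The stable invariant cohomology of the Lie algebra of symmetries of the Gaussian matrix integral is computed in terms of moduli of nodal curves.

## 1. Introduction

It was observed by 't Hooft [tH] that the perturbation series of a matrix integral is a sum over ribbon graphs. For well chosen integrals, the coefficients are Euler characteristics [HZ, Pe] or intersection numbers [K1] of the moduli spaces $\mathcal M_{g,n}$. Costello [Co] explained why ribbon graphs know about moduli: the moduli spaces of Riemann surfaces with boundary form the derived modular envelope $\mathbb L\mathrm{Mod}(\mathrm{Ass})$ of the associative operad.

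This does not explain why an integral should know about moduli. The weight of a Feynman graph has no invariant meaning, since a nonlinear change of variables alters it. What survives is the total weight $F_{g,n}$ of the connected graphs of genus $g$ with $n$ faces, and these numbers involve only the set of components of moduli space. One may ask whether the $F_{g,n}$ are the only invariants, and whether the rest of the topology of moduli space means anything for integrals.

For ordinary integrals, the first question is answered by the isochore Morse lemma of Colin de Verdière and Vey [CdV]: the stationary phase expansion is a complete invariant. Changes of variables in matrix integrals have been studied in the planar limit by Voiculescu [V] and by Guionnet and Shlyakhtenko [GS].

This paper answers both questions when the number of matrices is large. Consider formal integrands in $N$ Hermitian matrices of arbitrary size $s$,
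$$
\exp\Big(\hbar^{-1}\operatorname{tr}\big(-\tfrac12\textstyle\sum_i X_i^2+f(X)\big)+\rho(X)\Big)\,dX .
$$
Here $f$ has order at least three, and $\rho$ is a sum of terms $\operatorname{tr}a(X)\operatorname{tr}b(X)$, which is the form taken by the logarithm of a Jacobian. The logarithm of the normalized integral is $\sum F_{g,n}\hbar^{2g-2+n}s^n$.

The Lie algebra $\mathfrak g$ of noncommutative vector fields of order at least two acts on the pairs $(f,\rho)$, and so does $O(N)$. Invariant polynomials in the coefficients of $(f,\rho)$ form the degree zero part of a Lie algebra cohomology. Now $\rho$ lies in a cyclic homology group $HC_0$, so in the derived setting it should range over the whole cyclic complex. We call the resulting $O(N)$-invariant cohomology the algebra of *higher invariants*.

All of this makes sense for any cyclic operad $P$, and for integrals depending on a space $W$ of background variables which are not integrated. Everything is graded by a weight, which counts the order in perturbation theory. In the following statements $w\ge1$ is arbitrary and $N\ge 2w$.

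**Theorem 1.0.1.** *In weights at most $w$, the algebra of higher invariants of formal $P$-integrals in $N$ variables is the free graded commutative algebra on the cohomology of $\mathbb L\mathrm{Mod}(P)(W)$.*

**Corollary 1.0.2.** *In this range, the higher invariants of matrix integrals are freely generated by*
$$\bigoplus_{g,n,r}\big(H^*(\overline{\mathcal N}_{g,n,r})\otimes (W^*)^{\otimes r}\big)^{S_r},$$
*where $\overline{\mathcal N}$ is the modular operad of open topological conformal field theory. For $W=0$ the generators are $H^*(\mathcal M_{g,n})^{S_n}$, $n\geq1$, in weight $2(2g-2+n)>0$.*

Thus the 't Hooft coefficients are the groups $H^0(\mathcal M_{g,n})$, and moduli space can be recovered, homologically, from the change of variables formula. For ordinary integrals the theorem gives the cohomology of the groups $\mathrm{Out}(F_m)$. For the Lie operad, where integration is the Århus integral [BGRT], it gives Kontsevich's commutative graph cohomology.

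In degree zero there is a stronger statement.

**Theorem 1.0.3.** *Two formal $P$-integrands are related by a change of variables, modulo weight greater than $w$, if and only if their free energies agree in weights at most $w$.*

In particular, take two matrix models with the same partition function for all $s$. After enough independent Gaussian matrices are adjoined, a noncommutative change of variables takes one to the other, up to any given order.

The last result concerns an ordinary Lie algebra. Let $\mathfrak s\subset\mathfrak g$ consist of the vector fields which preserve $\operatorname{tr}\sum X_i^2$ and have zero divergence in the sense of §2.2. These are symmetries of the Gaussian integral, for all $s$ at once.

Let $\mathcal U_{g,n}\subset\overline{\mathcal M}_{g,n}$ be the open set of stable curves with a marked point on every irreducible component. Let $\mathcal U^{(j)}_{g,n}$ parametrize such curves together with a list of $j$ distinct nodes, each with an ordering of its branches. A superscript $\epsilon$ denotes the part of cohomology which is invariant under $S_n\times S_j$ and changes sign when the branches at any one listed node are exchanged.

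**Theorem 1.0.4.** *Let $P=\mathrm{Ass}$ and $W=0$. In weights at most $w$, $H^*(\mathfrak s)^{O(N)}$ is a free graded commutative algebra. Its generators in degree $k\ge1$ are*
$$
\bigoplus_{g,n}\ \bigoplus_{j\ge0}H^{k-2j}\big(\mathcal U^{(j)}_{g,n}\big)^{\epsilon},
$$
*where $n\ge1$ and the summand $(g,n)$ has weight $2(2g-2+n)>0$.*

So every $S_n$-invariant class of positive degree on $\overline{\mathcal M}_{g,n}$ which is nonzero on $\mathcal M_{g,n}$ gives a nonzero class on $\mathfrak s$, in the same degree. For example, the Weil–Petersson class defines central extensions of $\mathfrak s$.

These theorems identify cohomology groups. They do not produce new Betti numbers of $\mathcal M_{g,n}$, and they say nothing about weights that are large compared with $N$.

The passage from Lie algebras to graphs follows Kontsevich [K2]. In his theorem on symplectic derivations, Lie algebra degree counts vertices, so it runs opposite to degree on moduli space. Hamilton [Ha] extended that theorem to compactified moduli spaces, and related algebra is applied to Gaussian matrices in [GHZ]. Dotsenko [D] describes the stable homology of all derivations, and of all divergence-free derivations, of a free algebra. Trees, wheels and cyclic homology appear there much as they do below. Vector fields preserving only the quadratic form are related to the anticyclic operads of Chapoton [Ch]. The complex of forested graphs is as in [CoV].

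## 2. Cyclic operads and formal integrals

All vector spaces and homology groups are over $\mathbb Q$. A cyclic operad $P$ [GK] consists here of finite-dimensional spaces $P(I)$, for finite sets $I$ with at least three elements, and compositions
$$P(I)\otimes P(J)\to P(I\sqcup J\setminus\{i,j\}).$$
We fix a finite-dimensional space $W$. Duals are taken weight by weight.

### 2.1. The derived modular envelope

A *$P$-graph* is a graph with an element of $P(H(v))$ at each vertex $v$ and an element of $W$ on each tail. Here $H(v)$ is the set of half-edges at $v$. Graphs are taken up to isomorphism, and are multilinear in their decorations. An edge which is not a loop can be contracted, using composition in $P$. The modular envelope $\mathrm{Mod}(P)(W)$ is spanned by connected $P$-graphs, modulo contraction.

The complex $\mathbb L\mathrm{Mod}(P)(W)$ is spanned in degree $k$ by connected $P$-graphs with *marked* edges $e_1,\dots,e_k$ forming a forest. Reordering the marked edges introduces a sign. The differential is
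$$
d\gamma=\sum_i(-1)^i\,(c_i\gamma-u_i\gamma),\tag{1}
$$
where $c_i$ contracts $e_i$ and $u_i$ unmarks it. This complex is the modular envelope of the Boardman–Vogt resolution [BV] of $P$, and its $H_0$ is $\mathrm{Mod}(P)(W)$. A graph with first Betti number $b$ and $r$ tails has weight $2b-2+r$.

Let $W=0$. For $P=\mathrm{Com}$, (1) is the chain complex of the quotients of the spines of Outer space, so it computes $\bigoplus_{m\ge2}H_*(\mathrm{Out}(F_m))$ [CuV]. For $P=\mathrm{Lie}$ one may use the resolution $L_\infty$ instead, which gives the commutative graph complex of [K2].

### 2.2. Functions, vector fields and densities

Let $V$ have orthonormal basis $x_1,\dots,x_N$. Put $E=V\oplus W$, and define
$$
\begin{aligned}
F&=\bigoplus_{m\ge3}P([m])\otimes_{S_m}E^{\otimes m},\\
A&=\bigoplus_{m\ge2}P([m]\sqcup\{\mathrm{out}\})\otimes_{S_m}E^{\otimes m},\\
R&=\bigoplus_{m\ge1}P([m]\sqcup\{\mathrm{in},\mathrm{out}\})\otimes_{S_m}E^{\otimes m}.
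\end{aligned}
$$
The $m$-th summands have weights $m-2$, $m-1$ and $m$. The space $R$ is a nonunital associative algebra: $ab$ is obtained by composing the output of $b$ with the slot "in" of $a$. Put $L=R/[R,R]$.

A *vector field* is an expression $\xi=\sum\xi_i\partial_i$ with $\xi_i\in A$. It acts on $F$, $A$ and $R$ by summing over all ways of substituting $\xi_i$ for one occurrence of $x_i$. Vector fields form a Lie algebra $\mathfrak g$, with $[\xi,\eta]_i=\xi(\eta_i)-\eta(\xi_i)$.

Write $\langle x_i,\xi_i\rangle\in F$ for the result of placing $x_i$ in the output slot of $\xi_i$. The derivative of the standard quadratic form $q$ is $\xi(q)=\sum_i\langle x_i,\xi_i\rangle$. The map $\xi\mapsto\xi(q)$ is a cocycle, because composing the outputs of $\xi_i$ and $\eta_i$ is symmetric in $\xi$ and $\eta$.

The Jacobian $J(\xi)\in\mathrm{Mat}_N(R)$ has entries $\partial\xi_i/\partial x_j$, obtained by summing over all ways of turning one occurrence of $x_j$ into the slot "in". The chain rule gives
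$$
J([\xi,\eta])=\xi J(\eta)-\eta J(\xi)-[J(\xi),J(\eta)].\tag{2}
$$
Hence $\operatorname{div}\xi=\operatorname{tr}J(\xi)\in L$ is also a cocycle.

A *formal $P$-integrand* is a pair $(f,\rho)$ in the weight completion of $F\oplus L$. It stands for $e^{(f-q)/\hbar+\rho}dx$. The Lie derivative of this expression defines an affine action of $\mathfrak g$:
$$
\xi\cdot(f,\rho)=(\xi f,\xi\rho)+\theta(\xi),\qquad \theta(\xi)=(-\xi(q),\operatorname{div}\xi).
$$
This action raises weight, so it exponentiates. We call the resulting transformations *changes of variables*. The stabilizer of the Gaussian $(0,0)$ is $\mathfrak s=\ker\theta$.

For example, let $P=\mathrm{Ass}$. Let $T$ be the tensor algebra on $E$, and let $|T|$ be the space of cyclic words. Then $R$ is the augmentation ideal of $T\otimes T^{op}$, and $L$ is the part of $|T|\otimes|T|$ of positive weight. On matrices, $a\otimes b$ is evaluated as $\operatorname{tr}a\operatorname{tr}b$. The divergence is that of [AKKN]; note that it remembers the order of the two traces.

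### 2.3. Higher invariants

Let $K$ be Connes' cyclic complex of $R$. Thus $K_p$ is the quotient of $R^{\otimes (p+1)}$ by signed rotation, and $H_0(K)=L$. The divergence lifts to $K$ by the formula familiar from the Loday–Quillen–Tsygan theorem.

**Lemma 2.3.1.** *For suitable signs depending only on $p$, and equal to $+$ for $p=0$, the maps*
$$
\mathrm{ch}_p(\xi_0,\dots,\xi_p)=\pm\frac1{p+1}\sum_{\sigma\in S_{p+1}}\operatorname{sgn}(\sigma)\operatorname{tr}\big(J(\xi_{\sigma 0})\otimes\dots\otimes J(\xi_{\sigma p})\big)\in K_p
$$
*form a cocycle of total degree one in $C^*(\mathfrak g;K)$.*

*Proof.* By (2), $\omega=-J$ satisfies $d\omega+\omega^2=0$ in the dg algebra $C^*(\mathfrak g;\mathrm{Mat}_N(R))$. In the completed cyclic complex of this algebra, the differential of $\sum_{m\ge1}\omega^{\otimes m}/m$ is
$$\sum_{m\ge1}(d\omega+\omega^2)\otimes\omega^{\otimes(m-1)}=0.$$
Taking the matrix trace and multiplying cochains gives a chain map to $C^*(\mathfrak g;K)$. The image of our cycle is $-\mathrm{ch}$. ∎

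Put
$$
\mathcal C^L=\Lambda\mathfrak g\otimes\mathrm{Sym}(F\oplus L),\qquad
\mathcal C^K=\Lambda\mathfrak g\otimes\mathrm{Sym}(F\oplus K).
$$
To the Chevalley–Eilenberg differential we add the cap product with $\theta$ in the first case, and with $(-\xi(q),\mathrm{ch})$ in the second. These are closed odd cochains with values in a graded commutative algebra, so $d^2=0$. On $\mathcal C^L$ the formula is
$$
d(\xi_1\wedge\dots\wedge\xi_k\otimes m)=\sum_i(-1)^i\big(\xi_i+\theta(\xi_i)\big)\big(\xi_1\wedge\dots\widehat{\xi_i}\dots\wedge\xi_k\otimes m\big).\tag{3}
$$
In (3) the $\xi_i$ are vector fields. Each acts by substitution in $m$ and in the components of the others, while $\theta(\xi_i)$ acts by multiplication. On $\mathcal C^K$ there are further terms, from the differential of $K$ and from $\mathrm{ch}_p$ with $p\ge1$.

Both complexes are cocommutative dg coalgebras. The dual of $\mathcal C^L$ is $C^*(\mathfrak g;\mathcal O)$, where $\mathcal O$ is the ring of polynomial functions of $(f,\rho)$.

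**Definition 2.3.2.** The algebra of *higher invariants* is the $O(N)$-invariant cohomology of the dual of $\mathcal C^K$.

## 3. Matrix integrals and the open TCFT operad

From now on $N\ge2w$, and all algebraic statements refer to weights at most $w$.

### 3.1. Recollections on moduli spaces

Let $\overline{\mathcal N}_{g,n,r}$ be the moduli space of stable Riemann surfaces of genus $g$ with $n$ unnumbered boundary components and $r$ marked boundary points, where boundary nodes are allowed. Costello [Co] proves that the locus of surfaces glued from discs is the modular envelope of the topological $A_\infty$ operad, and that its inclusion is a homotopy equivalence. The Boardman–Vogt subdivision of associahedra into cubes gives this locus the chain complex (1). Therefore
$$
H_*\big(\mathbb L\mathrm{Mod}(\mathrm{Ass})(W)\big)=\bigoplus_{g,n,r}H_*(\overline{\mathcal N}_{g,n,r})\otimes_{S_r}W^{\otimes r},\tag{4}
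$$
and $\overline{\mathcal N}_{g,n,0}\simeq\mathcal M_{g,n}/S_n$.

We also use the extension of Strebel's theorem to stable curves, due to Kontsevich [K1] and Looijenga [Loo]. Consider metric ribbon graphs of genus $g$ with $n$ numbered faces. Allow edges of length zero, provided each component of the subgraph they form has first Betti number at most one. Identify graphs which differ by contracting non-loop edges of length zero.

Their theorem identifies this space with the coarse space of pairs
$$(C,p)\in\overline{\mathcal M}_{g,n}\times\mathbb R_{\ge0}^n$$
such that every component of $C$ carries a marked point with $p_i>0$. A cycle of length zero with positive edges on both sides corresponds to a node, and its sides correspond to the branches. The other cycles of length zero correspond to the points with $p_i=0$.

### 3.2. Invariants as graphs

A monomial of weight $w$ contains at most $3w$ symbols $x_i$ or $\partial_i$. By classical invariant theory, for $e\le N$ the coinvariants $(V^{\otimes2e})_{O(N)}$ have a basis indexed by pairings. A pairing is represented by a monomial which uses a different index for each pair. Odd tensor powers have no coinvariants.

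It follows that $\mathcal C^L_{O(N)}$ and $\mathcal C^K_{O(N)}$ are spaces of graphs, possibly disconnected. The edges are the pairs of equal indices. There are three kinds of vertex:

- an $F$-vertex, which is an ordinary $P$-decorated vertex;
- a $\mathfrak g$-vertex, which is an ordinary vertex with one half-edge chosen as its output, and which has degree one;
- an $L$-vertex or $K$-vertex, decorated by a multilinear element of $L$ or $K$.

The coproduct splits a graph into unions of components, since a monomial in which some index occurs once vanishes in the coinvariants.

Call an edge *marked* if it contains an output, and *double* if it contains two. A *wheel* is a cycle of $\mathfrak g$-vertices in which the output of each is joined to a non-output half-edge of the next. Since each index occurs just twice, the terms of the differential are as follows.

(a) Forget the output of a $\mathfrak g$-vertex. This comes from $-\xi(q)$.

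(b) Contract a marked edge which is neither double nor a loop. This comes from substitution.

(c) Replace a wheel by the corresponding $K$-vertex. In $\mathcal C^L$, only wheels of length one are replaced, by $L$-vertices.

(d) Apply the differential of $K$ at a $K$-vertex.

Draw an arrow along each output. At most one arrow leaves each vertex. So each component of the marked subgraph, isolated vertices included, is one of the following:

- a tree whose arrows point towards an $F$-vertex;
- a tree whose arrows point towards a double edge;
- a tree whose arrows point towards an $L$-vertex or $K$-vertex;
- a wheel with trees pointing towards it.

This suggests an enlargement $X(P)$ of $\mathbb L\mathrm{Mod}(P)(W)$. It is spanned by connected marked graphs with ordinary vertices and $L$-vertices. Each component of the marked subgraph must be either a tree with at most one $L$-vertex, or a graph with no $L$-vertex and exactly one cycle, which is given an orientation. The differential is again (1). Contracting an oriented marked loop produces an $L$-vertex, and unmarking an edge of a cycle forgets its orientation.

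Define
$$\pi:\mathcal C^L_{O(N)}\to\mathrm{Sym}\,X(P)$$
as follows. Graphs with a double edge go to zero. For any other graph, order the marked edges as the $\mathfrak g$-vertices are ordered, and forget all arrows except the orientations of the wheels.

### 3.3. Higher invariants and the derived modular envelope

Let $\mathcal T$ be the span of the graphs with no wheels and no $L$- or $K$-vertices. It is a subcomplex and a subcoalgebra of both $\mathcal C^L_{O(N)}$ and $\mathcal C^K_{O(N)}$. Theorem 1.0.1 follows by dualizing the next two propositions. Corollary 1.0.2 then follows from (4).

**Proposition 3.3.1.** *The map $\pi$ is a quasi-isomorphism of dg coalgebras. So is its restriction*
$$\mathcal T\to\mathrm{Sym}\,\mathbb L\mathrm{Mod}(P)(W).$$

*Proof.* The map $\pi$ preserves coproducts. On graphs without double edges, (3) becomes (1): the terms (b) and (c) give $c_i$, and the terms (a) give $-u_i$.

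Suppose a graph has a double edge. Every term of its differential retains that edge, apart from the two terms of type (a) at its ends. Order the vertices so that these ends come first. The two terms then have opposite signs in (3), and the same image under $\pi$. Hence $\pi$ is a chain map.

Filter both sides by the number of marked edges. The filtration is finite in each weight. On the associated graded of the target the differential is zero. On that of the source, only the terms (a) at the ends of double edges remain.

Fix a marked graph $\gamma$ in the target. On a marked component with a cycle or an $L$-vertex, the arrows are determined. On any other component $\tau$, they are specified by choosing a vertex or an edge of $\tau$ for them to point to. The remaining differential takes an edge to the difference of its ends.

So the complex lying over $\gamma$ is the tensor product of the cellular chain complexes of the trees $\tau$, and $\pi$ is its augmentation. Trees are contractible. Tensoring with the decorations and taking $\mathrm{Aut}(\gamma)$-coinvariants are exact operations. This proves both statements. ∎

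**Proposition 3.3.2.** *The inclusion $\mathcal T\hookrightarrow\mathcal C^K_{O(N)}$ is a quasi-isomorphism.*

*Proof.* Filter by the number of $\mathfrak g$-vertices plus the total number of tensor factors at $K$-vertices. The terms (a), (b) and (d) lower this number, and (c) preserves it.

A wheel of length $p+1$ is decorated by $p+1$ multilinear elements of $R$, up to rotation. Its vertices are odd, so rotation acts with the same sign as in $K_p$. By Lemma 2.3.1, (c) is therefore an isomorphism from wheels of length $p+1$ to $K_p$-vertices.

Now fix the graph obtained by shrinking every wheel and every $K$-vertex to a distinguished point. The corresponding part of the associated graded complex is a tensor product, modulo a finite group. It has one factor for each distinguished point, and this factor is the cone of an isomorphism. So it is acyclic unless there are no distinguished points. ∎

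### 3.4. The free energy is a complete invariant

An $L$-vertex can be opened into an ordinary vertex with a loop joining "in" to "out". This is well defined in $\mathrm{Mod}(P)(W)$, since $ab$ and $ba$ give two contractions of one graph. It follows that
$$H_0(X(P))=\mathrm{Mod}(P)(W).$$
In degree zero, $\pi$ therefore gives a coalgebra map
$$
\mathrm{Wick}:\mathrm{Sym}(F\oplus L)\to\mathrm{Sym}\,\mathrm{Mod}(P)(W)
$$
which kills boundaries. It sums over all pairings of equal letters $x_i$.

The *free energy* of an integrand is
$$
\mathcal F(f,\rho)=\log\mathrm{Wick}(e^{f+\rho})\in\mathrm{Mod}(P)(W).
$$
This is the usual sum over connected graphs. For $P=\mathrm{Ass}$ and $W=0$, its coefficients are the $F_{g,n}$. It is invariant under changes of variables, because the derivative of $e^{f+\rho}$ along $\xi$ is $-d(\xi\otimes e^{f+\rho})$.

To prove Theorem 1.0.3 it is enough to prove its linearization.

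**Lemma 3.4.1.** *The sequence*
$$\mathfrak g\xrightarrow{\ \theta\ }F\oplus L\xrightarrow{\ \mathrm{Wick}\ }\mathrm{Mod}(P)(W)\to0$$
*is exact.*

*Proof.* The composite is zero, since $\theta(\xi)$ is a boundary. Write $\equiv$ for congruence modulo $\theta(\mathfrak g)$.

Let $a\in R$ be a monomial. As $N>w$, some $x_i$ does not occur in $a$. Write $a(x_i)$ for the result of placing $x_i$ in the slot "in". The vector field $a(x_i)\partial_i$ shows that
$$
a\equiv\langle x_i,a(x_i)\rangle.\tag{5}
$$

Next let $f\in F$ be a monomial, and choose an occurrence of some $x_j$ in it. Regarding this slot as an output, we get $f=\xi(q)\equiv\operatorname{div}\xi$. The divergence is a sum over the other occurrences of $x_j$. By (5), each term is congruent to $f$ with the two occurrences replaced by a variable used nowhere else.

Repeat this step until all the $x$'s are paired. Then $f$ is congruent to a sum of monomials in which each $x_i$ occurs twice or not at all. The same step shows that the pairs in such a monomial can be renamed. So every one-vertex $P$-graph has a well defined class in $\operatorname{coker}\theta$. These classes span, and Wick sends each to the class of the same graph.

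It remains to construct an inverse. Send a connected $P$-graph $\gamma$ to the class of $\gamma/\tau$, where $\tau$ is a spanning tree. We check that $\tau$ does not matter.

Any two spanning trees are linked by exchanges of single edges. So we may suppose that $\gamma$ has two vertices, and that the two trees are edges $e$ and $e'$. Use these edges to regard the decorations of the vertices as elements $a,b\in R$. By (5), the two contractions are congruent to $ab$ and $ba$, which are equal in $L$.

Every non-loop edge lies in a spanning tree, so this map factors through $\mathrm{Mod}(P)(W)$. It is the required inverse. ∎

*Proof of Theorem 1.0.3.* Equivalent integrands have the same free energy. Conversely, suppose two integrands have the same free energy, and agree in weights less than $m\le w$.

The weight $m$ part of $\mathcal F(f,\rho)$ is the Wick image of the weight $m$ part of $(f,\rho)$, plus terms depending only on lower weights. By the lemma, the two integrands therefore differ in weight $m$ by $\theta(\xi)$, for some $\xi$ of weight $m$. Applying $\exp\xi$ makes them agree in weights at most $m$. Continue by induction. ∎

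### 3.5. Symmetries of the Gaussian and nodal curves

Theorem 1.0.4 follows from the next two propositions.

**Proposition 3.5.1.** *For any $P$, the algebra $H^*(\mathfrak s)^{O(N)}$ is free graded commutative on $H^{>0}(X(P))$.*

*Proof.* Let $t_1,\dots,t_m\in\mathcal O$ be the coefficients of $\mathcal F$, in a homogeneous basis. They are invariant under $\mathfrak g$ and $O(N)$. By Lemma 3.4.1 their linear parts are independent, so they belong to a system of polynomial generators of $\mathcal O$.

The $t_i$ vanish on the orbit of the Gaussian. Restriction to that orbit gives an equivariant map of algebras
$$
\mathcal O/(t_1,\dots,t_m)\to\mathrm{Hom}_{U\mathfrak s}(U\mathfrak g,\mathbb Q).
$$
Both sides are polynomial rings with generators of positive weight, the second by the Poincaré–Birkhoff–Witt theorem. On generators, the map is dual to
$$\theta:\mathfrak g/\mathfrak s\to\ker\big(F\oplus L\to \mathrm{Mod}(P)(W)\big).$$
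So it is an isomorphism, by Lemma 3.4.1. By Shapiro's lemma, $C^*(\mathfrak g;\mathcal O)/(t_1,\dots,t_m)$ computes $H^*(\mathfrak s)$.

The $t_i$ form a regular sequence on the complex $C^*(\mathfrak g;\mathcal O)^{O(N)}$. By Proposition 3.3.1, the cohomology of this complex is free on $H^*(X(P))$, and the $t_i$ are its generators of degree zero. So they form a regular sequence on the cohomology too. The long exact sequences for multiplication by $t_1,\dots,t_m$ in turn give the result. ∎

For $P=\mathrm{Lie}$, the algebra $R$ is the augmentation ideal of $T$, and $K\to L$ is a quasi-isomorphism [Lod, §3.1]. In that case the generators are exactly the commutative graph cohomology in positive degree. For $P=\mathrm{Ass}$ the complex $K$ has one further homology group, and this is the source of the nodes.

**Proposition 3.5.2.** *For $W=0$,*
$$H^k(X(\mathrm{Ass}))=\bigoplus_{g,n,j}H^{k-2j}\big(\mathcal U^{(j)}_{g,n}\big)^\epsilon .$$

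*Proof.* Call an oriented marked cycle or an $L$-vertex a *block*. Each block can be reversed, by exchanging "in" and "out". Decompose each block into its even and odd parts under reversal. Contraction commutes with reversal, and unmarking an edge of an odd cycle gives zero. Hence $X(\mathrm{Ass})$ is the direct sum of the subcomplexes $X^j$ with exactly $j$ odd blocks. An even block is the same as an unoriented one.

We first simplify the odd blocks. Under contraction, the possible blocks form the complex $B=\mathrm{Cone}(K\to L)$, with cycles of length $p$ in degree $p$.

Write $|T|_+$ for the span of the nonempty cyclic words. The reduced Hochschild homology of $T$ is $|T|_+$ in degrees zero and one, and vanishes otherwise. Connes' operator is an isomorphism between the two copies. The Künneth theorem for $T\otimes T^{op}$ [Lod, §§3.1, 4.3] then shows that $B$ has homology only in degree two, and that
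$$
|T|_+\otimes|T|_+\xrightarrow{\ \sim\ }H_2(B),\qquad a\otimes b\mapsto l_a\otimes r_b .
$$
Here $l_a,r_b\in R$ are left and right multiplication.

The element $l_a\otimes r_b$ is a cycle with two vertices, carrying $a$ on one side and $b$ on the other. Reversing the cycle exchanges left with right. It also exchanges the two edges as outputs of the two vertices. The result is $l_b\otimes r_a$, so the odd part of $H_2(B)$ is $\Lambda^2|T|_+$.

The quasi-isomorphisms
$$B\leftarrow\tau_{\ge2}B\to H_2(B)[2]$$
commute with reversal and with substitution of words for letters. So they can be applied at all odd blocks. They induce quasi-isomorphisms of graph complexes, as one sees by filtering by the number of marked edges outside the odd blocks.

Thus $X^j$ is quasi-isomorphic, with a shift of $2j$, to the complex of graphs with unoriented blocks and $j$ additional $L$-vertices. Each additional vertex has both sides nonempty, and is antisymmetric in them.

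It remains to identify this complex. Consider the space of metric graphs of §3.1, together with a list of $j$ distinct two-sided cycles of length zero, each with its sides ordered. Moving $p$ linearly to $(1,\dots,1)$ shows that this space is homotopy equivalent to the coarse space of $\mathcal U^{(j)}_{g,n}$.

For a metric $\ell$, let $t(\ell)$ be the least $t$ such that the subgraph of edges of length at most $t$ has a component with first Betti number at least two. This is defined because $2g-1+n\ge2$. It is positive and continuous. The linear homotopy from $\ell$ to $\min(\ell/t(\ell),1)$ preserves the set of edges of length zero. It retracts the space onto the set of metrics with $\ell\le1$ for which every component of the subgraph $\{\ell<1\}$ has at most one cycle.

This retract is a union of cubes modulo finite groups. The marked edges of a cube are those with $0<\ell_e<1$, and its $L$-vertices are the cycles of length zero. The boundary operator is (1).

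All these homotopies commute with $S_n\times S_j$ and with exchanging sides. Taking the $\epsilon$-part of the cellular chains gives exactly the complex found above. ∎

The first case can be checked by hand. Let $W=0$, and write $V_\lambda$ for the irreducible representations of $O(N)$. In weight one,
$$
\mathfrak g_1=V_{3}\oplus2V_{21}\oplus V_{111}\oplus3V,\qquad F_1=V_{3}\oplus V_{111}\oplus V,\qquad L_1=2V.
$$
By Lemma 3.4.1, $\mathfrak s_1=2V_{21}$.

In weight two, the invariants of $\mathfrak g$, $F\oplus L$ and $\mathrm{Mod}(\mathrm{Ass})$ have dimensions $3$, $5$ and $2$. So $\mathfrak s_2$ has no invariants. The invariant cohomology of weight two is therefore spanned by the invariant skew form on $2V_{21}$. Under Theorem 1.0.4, this cocycle is the generator of $H^2(\overline{\mathcal M}_{1,1})$.
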